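\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}

\title{On a short proof of the determinant expansion and the completeness theorem for $2\times2$ Dirac type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $2\times2$ Dirac type equation
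\[
 -iB^{-1}y'+Q(x)y=\la y,\qquad x\in[0,1],\qquad B=\diag(b_1,b_2),\quad b_1<0<b_2,
\]
with an off-diagonal potential of class $W_1^n$ and arbitrary two-point boundary conditions. Lunyov and Malamud expanded the characteristic determinant of this problem to order $n$. From the expansion they deduced a completeness theorem that covers non-regular and degenerate boundary conditions.

We give a short self-contained proof of both theorems under the same hypotheses. The expansion comes from one variation of constants identity, applied twice. Completeness comes from a two-line formula for Green's matrix. Neither transformation operators nor Birkhoff solutions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the first order system
\begin{equation}\label{eq:system}
 Ly:=-iB^{-1}y'+Q(x)y=\la y,\qquad y=\col(y_1,y_2),\qquad x\in[0,1].
\end{equation}
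Throughout, $n\in\bN$ is fixed and
\begin{equation}\label{eq:BQ}
 B=\diag(b_1,b_2),\quad b_1<0<b_2,\qquad
 Q=\begin{pmatrix}0&Q_{12}\\Q_{21}&0\end{pmatrix},\quad
 Q_{12},Q_{21}\in W_1^n[0,1].
\end{equation}
Thus $Q$ is complex-valued and its derivative of order $n-1$ is absolutely continuous. We impose the boundary conditions
\begin{equation}\label{eq:BC}
 Cy(0)+Dy(1)=0,\qquad C,D\in\bC^{2\times2},
\end{equation}
and write $J_{jk}$ for the determinant formed by the $j$th and $k$th columns, in this order, of the $2\times4$ matrix $(C\ \,D)$.

Let $L_U$ be the operator given by $L$ in $L^2([0,1];\bC^2)$ on the absolutely continuous $y$ that satisfy~\eqref{eq:BC} and $Ly\in L^2$. Its \emph{system of root vectors} is the union of bases of its root subspaces. Let $\Phi(x,t)=\Phi(x,t,\la)$ be the matrix solution of~\eqref{eq:system} that equals $I$ at $x=t$. The \emph{characteristic determinant} is
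\[
 \Delta(\la):=\det\bigl(C+D\Phi(1,0,\la)\bigr).
\]

Conditions~\eqref{eq:BC} are \emph{regular} if $J_{32}J_{14}\ne0$, a notion going back to Birkhoff and Langer~\cite{BL}. For regular conditions, completeness of the root vectors was proved by Marchenko~\cite{Mar} for the Dirac system with continuous potential, and by Malamud and Oridoroga~\cite{MO} for summable potentials. For non-regular conditions the answer depends on $Q$. Sufficient conditions in terms of $Q(0)$ and $Q(1)$ were found in~\cite{MO,LM15}. Makin~\cite{Mak23} treated summable potentials whose integrals have power asymptotics at the endpoints.

Lunyov and Malamud~\cite{LM} obtained conditions involving derivatives of any order; see also the announcement~\cite{LM13} and the papers~\cite{LMpomi,LMjmaa}. Our references to numbered statements are to~\cite{LM}. To formulate their results, put
\begin{equation}\label{eq:q}
 q_+:=-ib_1Q_{12},\qquad q_-:=-ib_2Q_{21},\qquad \mu:=i(b_1-b_2)\la,
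\end{equation}
and define
\begin{equation}\label{eq:sigma}
 \sigma_1^\pm:=q_\mp,\qquad
 \sigma_{k+1}^\pm:=-(\sigma_k^\pm)'-q_\pm\sum_{j=1}^{k-1}\sigma_j^\pm\sigma_{k-j}^\pm,
 \qquad 1\le k\le n-1.
\end{equation}
Since $W_1^m$ is an algebra for $m\ge1$, induction gives $\sigma_k^\pm\in W_1^{n-k+1}$. In particular, $\sigma_1^\pm,\dots,\sigma_n^\pm$ are absolutely continuous. For $1\le k\le n$ set
\begin{align}
 c_k^+&:=(-1)^{k-1}J_{13}\sigma_k^-(0)+J_{42}\sigma_k^+(1)
 -J_{14}\sum_{j=1}^{k-1}(-1)^j\sigma_j^-(0)\sigma_{k-j}^+(1),\label{eq:c+}\\
 c_k^-&:=(-1)^{k-1}J_{13}\sigma_k^-(1)+J_{42}\sigma_k^+(0)
 +J_{32}\sum_{j=1}^{k-1}(-1)^j\sigma_j^-(1)\sigma_{k-j}^+(0).\label{eq:c-}
\end{align}

\begin{theorem}[cf.\ Theorem 4.1 in~\cite{LM}]\label{th:Delta}
Let $b:=\min\{-b_1,b_2\}$. As $\la\to\infty$,
\begin{align}
 \Delta(\la)&=e^{ib_1\la}\Bigl(J_{32}+\sum_{k=1}^n\frac{c_k^+}{\mu^k}+\eps_+(\la)\Bigr)
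 \bigl(1+O(\la^{-1})\bigr),\qquad \Im\la\ge0,\label{eq:D+}\\
 \Delta(\la)&=e^{ib_2\la}\Bigl(J_{14}-\sum_{k=1}^n\frac{c_k^-}{\mu^k}+\eps_-(\la)\Bigr)
 \bigl(1+O(\la^{-1})\bigr),\qquad \Im\la\le0,\label{eq:D-}
\end{align}
where $\eps_\pm(\la)=o(\la^{-n})+O(e^{-b|\Im\la|})$. In particular, $\eps_\pm(\la)=o(\la^{-n})$ as $\Im\la\to\pm\infty$ along any vertical line or within any sector $|\Im\la|\ge\theta|\la|$, $\theta>0$.
\end{theorem}

The exponential term is not displayed in~\cite{LM}. It matters only near the real axis, and there it cannot be omitted (Remark~\ref{rem:exp}).

\begin{theorem}[Theorem 5.1 in~\cite{LM}]\label{th:compl}
Suppose that
\begin{equation}\label{eq:cond}
 |J_{32}|+\sum_{k=1}^n|c_k^+|\ne0\qquad\text{and}\qquad
 |J_{14}|+\sum_{k=1}^n|c_k^-|\ne0.
\end{equation}
Then the root vectors of $L_U$ form a complete and minimal system in $L^2([0,1];\bC^2)$.
\end{theorem}

When $J_{32}=J_{14}=0$, condition~\eqref{eq:cond} can be tested on the single function
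\[
 P(x):=J_{13}b_1Q_{12}(x)+J_{42}b_2Q_{21}(1-x).
\]

\begin{theorem}[Theorem 1.3 in~\cite{LM}]\label{th:P}
Let $J_{32}=J_{14}=0$ and $J_{13}J_{42}\ne0$. Suppose that the first non-zero derivative of $P$ has order $n_0$ at $x=0$ and order $n_1$ at $x=1$, where $0\le n_0,n_1\le n-1$ and $|n_0-n_1|\le1$. Then the conclusion of Theorem~\ref{th:compl} holds.
\end{theorem}

The proof of the first two theorems in~\cite{LM} has four stages.
\begin{enumerate}
\item Exact solutions with an $n$-term expansion are built by Marchenko's method. Their remainders are Fourier transforms of kernels that solve two-dimensional integral equations in a special Banach space.
\item The expansions of the two components are divided by one another.
\item The coefficients of the quotient are identified with~\eqref{eq:sigma} through a Riccati equation.
\item Completeness is taken from a separate theorem~\cite[Theorem 2.3]{LM14}. The proof of the related criterion in~\cite{LM15} uses Birkhoff solutions and the description of root subspaces from~\cite{MO}.
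\end{enumerate}
The first stage may be replaced by the Birkhoff type constructions of Kosarev and Shkalikov~\cite{KS} or Yurko~\cite{Yur}. These solve integral equations by successive approximations in each half-plane or sector. Their coefficients contain integrals, so the other three stages remain.

Here no special exact solutions are constructed. We write down an approximate solution directly from~\eqref{eq:sigma} and compare it with $\Phi$ through one identity,~\eqref{eq:key}, for all large $\la\in\bC$ at once. This replaces the first three stages. The fourth is replaced by formula~\eqref{eq:Green}, which bounds the resolvent in terms of $|\Delta|$ with no asymptotic analysis. The only a priori estimate used in either part is Gronwall's inequality.

The individual devices are known, and our contribution is to show that they suffice. The Riccati recursion~\eqref{eq:sigma} is classical~\cite{Mar}. Our approximate solution is the WKB ansatz used by Kappeler, Schaad and Topalov~\cite[Section 2]{KST} for the Zakharov--Shabat operator with potentials in $H^N$; this is the closest antecedent of Section~\ref{sec:Phi}. A related diagonalization, combined with a fixed point argument, is applied to Weyl functions by Zhang~\cite{Zha}. Improving $O(\la^{-n})$ to $o(\la^{-n})$ by resubstitution is standard, see~\cite[Section 2.4]{Yur}. Adjugate matrices enter the completeness proofs of~\cite{MO,LM15}, and an explicit Green's function of the Dirac operator appears in~\cite{Mak19}. The passage from resolvent bounds on rays to completeness follows Keldysh's scheme, as in~\cite[Chapter XI]{DS}.

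Section~\ref{sec:prelim} contains notation and the textbook facts we rely on. In Section~\ref{sec:Phi} we find the asymptotics of $\Phi(1,0,\la)$. Theorems~\ref{th:Delta}, \ref{th:compl} and~\ref{th:P} are proved in Sections~\ref{sec:Delta}, \ref{sec:compl} and~\ref{sec:explicit}, respectively.

\section{Preliminaries}\label{sec:prelim}

In the notation~\eqref{eq:q}, system~\eqref{eq:system} reads
\[
 y'=A(x)y,\qquad A:=i\la B+V,\qquad V:=\begin{pmatrix}0&q_+\\q_-&0\end{pmatrix}.
\]
We usually suppress the argument $\la$. The matrix $\Phi$ is entire in $\la$ and satisfies
\[
 \Phi(x,s)\Phi(s,t)=\Phi(x,t),\qquad \partial_t\Phi(x,t)=-\Phi(x,t)A(t),\qquad
 \delta:=\det\Phi(1,0)=e^{i(b_1+b_2)\la}.
\]
Expanding $\Delta$ by linearity in each column gives
\begin{equation}\label{eq:Delta}
 \Delta=J_{12}+J_{34}\delta+\ell\bigl(\Phi(1,0)\bigr),\qquad
 \ell(X):=J_{32}X_{11}+J_{13}X_{12}+J_{42}X_{21}+J_{14}X_{22}.
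\end{equation}
Put
\[
 h:=\max_{j=1,2}(-b_j\Im\la),\qquad \wt h:=\max_{j=1,2}(b_j\Im\la).
\]
Both numbers are non-negative because $b_1<0<b_2$. In the operator norm,
\begin{equation}\label{eq:h}
 \|e^{i\la Bx}\|=e^{xh},\quad \|e^{-i\la Bx}\|=e^{x\wt h}\quad(x\ge0),
 \qquad\text{and}\qquad |\delta|=e^{h-\wt h}.
\end{equation}

\begin{lemma}\label{lem:Gronwall}
Let $M:=\exp\int_0^1\|V(s)\|\,ds$. For all $\la\in\bC$ and $0\le t\le x\le1$,
\[
 \|\Phi(x,t)\|\le Me^{(x-t)h},\qquad \|\Phi(t,x)\|\le Me^{(x-t)\wt h}.
\]
\end{lemma}

\begin{proof}
We have $\Phi(x,t)=e^{i\la B(x-t)}+\int_t^xe^{i\la B(x-s)}V(s)\Phi(s,t)\,ds$. By~\eqref{eq:h}, the function $u(x):=e^{-(x-t)h}\|\Phi(x,t)\|$ satisfies $u(x)\le1+\int_t^x\|V(s)\|u(s)\,ds$. Gronwall's inequality gives $u\le M$. The same argument, run from right to left, gives the second bound.
\end{proof}

Section~\ref{sec:compl} uses three textbook facts.
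\begin{itemize}
\item[(F1)] If a quotient of two entire functions of exponential type is entire, then it is of exponential type~\cite[Lecture 2]{Lev}.
\item[(F2)] (Phragm\'en--Lindel\"of.) A function that is holomorphic and of exponential type in a closed angle of opening less than $\pi$, and bounded on its sides, is bounded in the angle~\cite[Lecture 6]{Lev}.
\item[(F3)] The spectrum of an operator with compact resolvent consists of isolated eigenvalues, which are poles of the resolvent. The root subspace of each eigenvalue is finite-dimensional and contains the ranges of the coefficients of the principal part at that pole. The Riesz projection onto a root subspace annihilates the other root subspaces~\cite[Chapter III, \S6]{Kato}.
\end{itemize}

\section{Asymptotics of the fundamental matrix}\label{sec:Phi}

In this section and the next, $|\la|$ is large and all $O$-terms are uniform in $\arg\la$ and in the space variables. Define
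\begin{equation}\label{eq:T}
 s^\pm(x):=\sum_{k=1}^n\frac{\sigma_k^\pm(x)}{(\pm\mu)^k},\qquad
 T(x):=\begin{pmatrix}1&s^-(x)\\s^+(x)&1\end{pmatrix},
\end{equation}
\[
 \Lambda:=\diag\bigl(ib_1\la+q_+s^+,\ ib_2\la+q_-s^-\bigr),\qquad
 E(x,t):=\exp\int_t^x\Lambda(\xi)\,d\xi .
\]
Since $s^\pm=O(\la^{-1})$,
\begin{equation}\label{eq:TE}
 T(x)^{\pm1}=I+O(\la^{-1}),\qquad E(x,t)=e^{i\la B(x-t)}\bigl(I+O(\la^{-1})\bigr).
\end{equation}
The next lemma says that $T(x)E(x,t)$ almost solves the system.

\begin{lemma}\label{lem:res}
There are functions $r_\pm\in L^1[0,1]$, independent of $\la$, such that
\begin{equation}\label{eq:W}
 W:=T'+T\Lambda-AT=\mu^{-n}\begin{pmatrix}0&(-1)^nr_-\\r_+&0\end{pmatrix}+O(\la^{-n-1})
 \qquad\text{a.e.\ on }[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Multiplying out, we find $W_{11}=W_{22}=0$, $W_{21}=\rho^+$ and $W_{12}=\rho^-$, where
\[
 \rho^\pm=(s^\pm)'\pm\mu s^\pm+q_\pm(s^\pm)^2-q_\mp .
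\]
Insert~\eqref{eq:T} and collect powers of $(\pm\mu)^{-1}$. By~\eqref{eq:sigma}, the powers $0,\dots,n-1$ cancel. The $n$th power has the coefficient
\[
 r_\pm:=(\sigma_n^\pm)'+q_\pm\sum_{j=1}^{n-1}\sigma_j^\pm\sigma_{n-j}^\pm\in L^1[0,1].
\]
Higher powers come only from $q_\pm(s^\pm)^2$, so their coefficients are bounded.
\end{proof}

\begin{proposition}\label{prop:Phi}
As $\la\to\infty$ in $\bC$,
\begin{equation}\label{eq:Phi}
 \Phi(1,0)=T(1)E(1,0)T(0)^{-1}+o\bigl(|\la|^{-n}e^{h}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $a\in[0,1]$. The function $t\mapsto\Phi(1,t)T(t)E(t,a)$ is absolutely continuous, with derivative $\Phi(1,t)W(t)E(t,a)$. Hence
\begin{equation}\label{eq:key}
 T(1)E(1,a)-\Phi(1,a)T(a)=\int_a^1\Phi(1,t)W(t)E(t,a)\,dt .
\end{equation}
By~\eqref{eq:W}, $\int_0^1\|W\|=O(\la^{-n})$. Therefore, by Lemma~\ref{lem:Gronwall} and~\eqref{eq:TE}, the integral in~\eqref{eq:key} is $O(|\la|^{-n}e^{(1-a)h})$. Since $n\ge1$, it follows from~\eqref{eq:key} and~\eqref{eq:TE} that
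\begin{equation}\label{eq:first}
 \Phi(1,a)=e^{i\la B(1-a)}+O\bigl(|\la|^{-1}e^{(1-a)h}\bigr),\qquad a\in[0,1].
\end{equation}

Now take $a=0$ in~\eqref{eq:key} and substitute~\eqref{eq:first}, \eqref{eq:W} and~\eqref{eq:TE} into the integral. It becomes
\[
 \mu^{-n}\int_0^1e^{i\la B(1-t)}\begin{pmatrix}0&(-1)^nr_-(t)\\r_+(t)&0\end{pmatrix}e^{i\la Bt}\,dt
 +O\bigl(|\la|^{-n-1}e^h\bigr).
\]
The last integral has zero diagonal, and its other entries have the form
\[
 \int_0^1r(t)\,e^{i\la(b_j(1-t)+b_kt)}\,dt,\qquad r\in L^1[0,1],\quad j\ne k .
\]
Such an entry is $o(e^h)$ by the Riemann--Lebesgue argument: it is at most $e^h\|r\|_{L^1}$ in modulus, and for $r$ in the dense set $C^1[0,1]$ an integration by parts shows that it is $O(|\la|^{-1}e^h)$. Thus the integral in~\eqref{eq:key} with $a=0$ is $o(|\la|^{-n}e^h)$. Multiplying by $T(0)^{-1}$ on the right gives~\eqref{eq:Phi}.
\end{proof}

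\section{Expansion of the characteristic determinant}\label{sec:Delta}

\begin{proof}[Proof of Theorem~\ref{th:Delta}]
Put
\[
 \kappa_\pm:=\frac{1}{\det T(0)}\exp\int_0^1q_\pm s^\pm\,dx=1+O(\la^{-1}).
\]
The main term of~\eqref{eq:Phi} equals
\[
 \kappa_+e^{ib_1\la}\begin{pmatrix}1\\s^+(1)\end{pmatrix}\begin{pmatrix}1&-s^-(0)\end{pmatrix}
 +\kappa_-e^{ib_2\la}\begin{pmatrix}s^-(1)\\1\end{pmatrix}\begin{pmatrix}-s^+(0)&1\end{pmatrix}.
\]
Applying the linear functional $\ell$ from~\eqref{eq:Delta}, we get
\begin{equation}\label{eq:global}
 \Delta=J_{12}+J_{34}\delta+\kappa_+p_+e^{ib_1\la}+\kappa_-p_-e^{ib_2\la}+o\bigl(|\la|^{-n}e^h\bigr),
 \qquad\la\to\infty,
\end{equation}
where
\begin{align*}
 p_+&:=J_{32}-J_{13}s^-(0)+J_{42}s^+(1)-J_{14}s^-(0)s^+(1)
 =J_{32}+\sum_{k=1}^n\frac{c_k^+}{\mu^k}+O(\la^{-n-1}),\\
 p_-&:=J_{14}+J_{13}s^-(1)-J_{42}s^+(0)-J_{32}s^-(1)s^+(0)
 =J_{14}-\sum_{k=1}^n\frac{c_k^-}{\mu^k}+O(\la^{-n-1}).
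\end{align*}
The second equality in each line is read off from~\eqref{eq:T}, \eqref{eq:c+} and~\eqref{eq:c-}.

For $\Im\la\ge0$ we have $|e^{ib_1\la}|=e^h$, while $1$, $|\delta|$ and $|e^{ib_2\la}|$ are at most $e^{h-b|\Im\la|}$. Factoring $\kappa_+e^{ib_1\la}$ out of~\eqref{eq:global} gives~\eqref{eq:D+}. For $\Im\la\le0$ the same bounds hold with $b_1$ and $b_2$ interchanged, and factoring out $\kappa_-e^{ib_2\la}$ gives~\eqref{eq:D-}.
\end{proof}

\begin{remark}\label{rem:exp}
In~\cite{LM} the remainder is written as $o(\la^{-n})$ for $\Im\la\to\pm\infty$, and the formula is applied on the imaginary axis. Theorem~\ref{th:Delta} gives this remainder whenever $|\la|^ne^{-b|\Im\la|}\to0$, and it gives $o(|\Im\la|^{-n})$ with no restriction on the real part of $\la$.

The condition $|\la|^ne^{-b|\Im\la|}\to0$ cannot be weakened. For the boundary conditions $y(0)=0$ and $y(1)=0$ we have $\Delta=1$ and $\Delta=\delta$, respectively, while $J_{32}$, $J_{14}$ and all $c_k^\pm$ vanish. In each half-plane, one of these two problems has $|\eps_\pm(\la)|\sim e^{-b|\Im\la|}$.
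\end{remark}

\section{Resolvent estimate and the general completeness theorem}\label{sec:compl}

\begin{proposition}\label{prop:res}
If $\Delta(\la)\ne0$, then $R(\la):=(L_U-\la)^{-1}$ exists and is compact. Moreover,
\begin{equation}\label{eq:res}
 |\Delta(\la)|\,\|R(\la)\|\le Ke^{h},
\end{equation}
where $K$ does not depend on $\la$.
\end{proposition}

\begin{proof}
Put $N:=C+D\Phi(1,0)$, so that $\det N=\Delta$. The equation $Ly-\la y=f$ is the same as $y'=Ay+iBf$. By variation of constants, it has exactly one solution satisfying~\eqref{eq:BC}, namely $y(x)=\int_0^1G(x,t)\,iBf(t)\,dt$, where
\[
 G(x,t)=\begin{cases}
 \phantom{-}\Phi(x,0)N^{-1}C\,\Phi(0,t),&t<x,\\
 -\Phi(x,0)N^{-1}D\,\Phi(1,t),&t>x.
 \end{cases}
\]
Let $X^\sharp$ denote the adjugate of $X$, so that $X^\sharp X=(\det X)I$ and $(XY)^\sharp=Y^\sharp X^\sharp$. For $2\times2$ matrices the map $X\mapsto X^\sharp=(\tr X)I-X$ is also \emph{linear}. Consequently,
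\[
 \Delta\cdot N^{-1}=N^\sharp=C^\sharp+\Phi(1,0)^\sharp D^\sharp=C^\sharp+\delta\,\Phi(0,1)D^\sharp .
\]
Since $C^\sharp C=J_{12}I$ and $D^\sharp D=J_{34}I$, this gives
\begin{equation}\label{eq:Green}
 \Delta\cdot G(x,t)=\begin{cases}
 \phantom{-}J_{12}\Phi(x,t)+\delta\,\Phi(x,1)D^\sharp C\,\Phi(0,t),&t<x,\\
 -\Phi(x,0)C^\sharp D\,\Phi(1,t)-J_{34}\,\delta\,\Phi(x,t),&t>x.
 \end{cases}
\end{equation}
By Lemma~\ref{lem:Gronwall} and~\eqref{eq:h}, the four terms are bounded, in order, by constant multiples of
\[
 e^{(x-t)h},\qquad e^{h-(x-t)\wt h}\qquad(t<x);\qquad\qquad
 e^{(1-t+x)h},\qquad e^{h-(1-t+x)\wt h}\qquad(t>x).
\]
Each of these is at most $e^h$. So $R(\la)$ is an integral operator with bounded kernel, hence compact, and~\eqref{eq:res} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compl}]
Consider the four rays $\arg\la=\pm\pi/4,\ \pm3\pi/4$. On them $\eps_\pm(\la)=o(\la^{-n})$. By~\eqref{eq:cond}, each of the expansions~\eqref{eq:D+} and~\eqref{eq:D-} has a first non-zero coefficient, of index at most $n$. Hence $|\Delta(\la)|\ge c|\la|^{-n}e^h$ for some $c>0$ and all large $\la$ on these rays. By Proposition~\ref{prop:res}, $L_U$ has compact resolvent and
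\begin{equation}\label{eq:rays}
 \|R(\la)\|=O(|\la|^n)\qquad\text{on the four rays.}
\end{equation}

\textbf{(i)} \emph{Completeness.} Let $g$ be orthogonal to all root vectors, and let $f\in L^2([0,1];\bC^2)$ be arbitrary. By (F3), the principal parts of
\[
 F(\la):=\bigl(R(\la)f,g\bigr)
\]
vanish, so $F$ is entire. The function $\Delta\not\equiv0$ is of exponential type by Lemma~\ref{lem:Gronwall}, and $\Delta F$ is of exponential type by~\eqref{eq:res}. By (F1), so is $F$.

The rays cut the plane into four right angles. In the angle with unit bisector $z\in\{\pm1,\pm i\}$, apply (F2) and~\eqref{eq:rays} to $F(\la)(\la+z)^{-n}$. This gives $F(\la)=O(|\la|^n)$ in the whole plane, so $F$ is a polynomial of degree at most $n$.

Fix $\la_0$ with $\Delta(\la_0)\ne0$. Since $R'=R^2$,
\[
 0=F^{(n+1)}(\la_0)=(n+1)!\,\bigl(R(\la_0)^{n+2}f,g\bigr)\qquad\text{for every }f.
\]
The range of $R(\la_0)$ is $\dom L_U$. It contains all smooth functions with compact support in $(0,1)$, so it is dense. Every power of a bounded operator with dense range has dense range. Hence $g=0$.

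\textbf{(ii)} \emph{Minimality.} Compose the coordinate functionals of the chosen basis in each root subspace with the corresponding Riesz projection. By (F3), the resulting bounded functionals are biorthogonal to the system of root vectors.
\end{proof}

\section{An explicit completeness result}\label{sec:explicit}

In~\cite{LM}, Theorem~\ref{th:P} is derived from a multi-index description of the monomials in $\sigma_k^\pm$. It is quicker to observe that the two terms of $c_k^\pm$ obey the same recursion.

\begin{proof}[Proof of Theorem~\ref{th:P}]
For $u,v\in W_1^n[0,1]$ define $\gamma_k=\gamma_k[u,v]$, $1\le k\le n$, by
\[
 \gamma_1=u,\qquad \gamma_{k+1}=\gamma_k'+v\sum_{j=1}^{k-1}\gamma_j\gamma_{k-j}.
\]
By induction, $\gamma_k=u^{(k-1)}+\Gamma_k$, where $\Gamma_1=\Gamma_2=0$ and $\Gamma_k$ is a universal polynomial in $u^{(j)},v^{(j)}$ with $0\le j\le k-3$. Take
\[
 u_1(x)=J_{13}q_+(x),\quad v_1(x)=-\frac{q_-(x)}{J_{13}},\qquad
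 u_2(x)=-J_{42}q_-(1-x),\quad v_2(x)=\frac{q_+(1-x)}{J_{42}}.
\]
Comparison with~\eqref{eq:sigma} shows that
\[
 \gamma_k[u_1,v_1](x)=(-1)^{k-1}J_{13}\sigma_k^-(x),\qquad
 \gamma_k[u_2,v_2](x)=-J_{42}\sigma_k^+(1-x).
\]
Since $J_{32}=J_{14}=0$, the numbers $c_k^+$ and $c_k^-$ are the values of $\gamma_k[u_1,v_1]-\gamma_k[u_2,v_2]$ at $x=0$ and $x=1$, respectively. Furthermore,
\[
 (u_1-u_2)(x)=-iP(x),\qquad (v_1-v_2)(x)=\frac{iP(1-x)}{J_{13}J_{42}}.
\]
Let $m:=\min\{n_0,n_1\}$. At both endpoints, the derivatives of $(u_1,v_1)$ and $(u_2,v_2)$ of order less than $m$ coincide. So the terms $\Gamma_k$ cancel there for $k\le\min\{m+2,n\}$, and for these $k$
\[
 c_k^+=-iP^{(k-1)}(0),\qquad c_k^-=-iP^{(k-1)}(1).
\]
Both $n_0+1$ and $n_1+1$ lie in this range. Thus $c_{n_0+1}^+\ne0$ and $c_{n_1+1}^-\ne0$, and Theorem~\ref{th:compl} applies.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

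\bibitem{BL} G.D.~Birkhoff and R.E.~Langer, The boundary problems and developments associated with a system of ordinary linear differential equations of the first order, \emph{Proc. Amer. Acad. Arts Sci.} \textbf{58} (1923), 49--128.

\bibitem{DS} N.~Dunford and J.T.~Schwartz, \emph{Linear Operators, Part II}, Interscience, New York, 1963.

\bibitem{KST} T.~Kappeler, B.~Schaad and P.~Topalov, Asymptotics of spectral quantities of Zakharov--Shabat operators, arXiv:1503.04850.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{KS} A.P.~Kosarev and A.A.~Shkalikov, Asymptotics in the spectral parameter for solutions of $2\times2$ systems of ordinary differential equations, \emph{Math. Notes} \textbf{114} (2023), 472--488; see also arXiv:2212.06227.

\bibitem{Lev} B.Ya.~Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monogr. \textbf{150}, Amer. Math. Soc., Providence, 1996.

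\bibitem{LM13} A.A.~Lunyov and M.M.~Malamud, On the completeness of the root vectors for first order systems, \emph{Dokl. Math.} \textbf{88} (2013), 678--683.

\bibitem{LM14} A.A.~Lunyov and M.M.~Malamud, On spectral synthesis for dissipative Dirac type operators, \emph{Integr. Equ. Oper. Theory} (2014), 79--106.

\bibitem{LM15} A.A.~Lunyov and M.M.~Malamud, On the completeness and Riesz basis property of root subspaces of boundary value problems for first order systems and applications, \emph{J. Spectr. Theory} \textbf{5} (2015), 17--70; arXiv:1401.2574.

\bibitem{LM} A.A.~Lunyov and M.M.~Malamud, On the trace formulas and completeness property of root vectors systems for $2\times2$ Dirac type operators, arXiv:2312.15933.

\bibitem{LMpomi} A.A.~Lunev and M.M.~Malamud, On an asymptotic expansion of the characteristic determinant for $2\times2$ Dirac type systems, \emph{Zap. Nauchn. Sem. POMI} \textbf{527} (2023), 94--136.

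\bibitem{LMjmaa} A.A.~Lunyov and M.M.~Malamud, On the completeness property of root vector systems for $2\times2$ Dirac type operators with non-regular boundary conditions, \emph{J. Math. Anal. Appl.} \textbf{543} (2025), 128949.

\bibitem{Mak19} A.S.~Makin, On convergence of spectral expansions of Dirac operators with regular boundary conditions, \emph{Math. Nachr.} \textbf{295} (2022), 189--210; arXiv:1902.02952.

\bibitem{Mak23} A.S.~Makin, On the completeness of root function system of the Dirac operator with two-point boundary conditions, arXiv:2304.06108.

\bibitem{MO} M.M.~Malamud and L.L.~Oridoroga, On the completeness of root subspaces of boundary value problems for first order systems of ordinary differential equations, \emph{J. Funct. Anal.} \textbf{263} (2012), 1939--1980.

\bibitem{Mar} V.A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

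\bibitem{Yur} V.A.~Yurko, Asymptotics of solutions of differential equations with a spectral parameter, arXiv:2204.07505.

\bibitem{Zha} S.~Zhang, Asymptotics of Titchmarsh--Weyl functions near the real axis and an application to the KdV hierarchy, arXiv:2608.06034.

\end{thebibliography}
\end{document}
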